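\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\caln}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Density points for Double Standard Maps]{Density points of the
expanding parameters for Double Standard Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the maps $f_{a,b}(x)=2x+a+\frac b\pi\sin2\pi x\pmod 1$, let $E_b$ be
the set of parameters $a$ for which $f_{a,b}$ is expanding (if $b<1$) or
Collet--Eckmann (if $b=1$). Benedicks, Misiurewicz and Rodrigues proved
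that if the critical point of $f_{a_0,1}$ is strictly preperiodic, then
for $b$ close to $1$ the set $E_b$ fills most of a small neighborhood of
$a_0$. We prove that this conclusion holds if and only if the derivatives
along the critical orbit tend to infinity. In the preperiodic case the
proportion missing from the $\eps$-neighborhood is of exact order
$\sqrt\eps$. We also show that $E_b$ converges to $E_1$ in measure at a
H\"older rate, and that at $b=1$ the parameters which are neither
hyperbolic nor Collet--Eckmann form a set of Hausdorff dimension less
than~$1$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Theorems of Jakobson's type say that a map with a well behaved critical
orbit is surrounded mostly by maps with good expansion. It is natural to
ask how well the critical orbit has to behave, and how large the remaining
set of parameters is. We answer these questions for the \emph{double
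standard maps}
\begin{equation}\label{DSM}
f_{a,b}(x)=2x+a+\frac{b}{\pi}\sin2\pi x\pmod 1,\qquad a\in\R/\Z,\quad
0\le b\le1.
\end{equation}
They are coverings of the circle. They have no critical point when $b<1$,
and one cubic critical point, at $1/2$, when $b=1$.

The family is due to Misiurewicz and Rodrigues~\cite{MR07}. Its regions of
attracting behavior, the tongues, were studied by Dezotti~\cite{D10}, by
Banerjee, Buff, Canela and Epstein~\cite{BBCE}, and by Banerjee,
Bhattacharyya and Mukherjee~\cite{BBM}. Bounds and rigidity for critical
coverings were obtained by Levin and van Strien~\cite{LvS}. The measure of
the complement of the tongues was investigated by Benedicks, Misiurewicz
and Rodrigues~\cite{BMR}, whose main theorem is our starting point.

Write $f_a=f_{a,1}$. Let $T_b$ and $TN_b$ consist of those $a$ for which
$f_{a,b}$ has an attracting, respectively a neutral, cycle. For $b<1$, let
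$E_b$ consist of those $a$ for which there are $C,\kappa>0$ with
$(f_{a,b}^n)'(x)\ge Ce^{\kappa n}$ for all $n$ and $x$. Let $E_1$ consist
of those $a$ for which this holds with $b=1$ and $x=f_a(1/2)$; this is the
Collet--Eckmann condition. We call $a_0$ an \emph{MT parameter} if an
iterate of $f_{a_0}$ maps $1/2$ to a repelling periodic point. Put
$\omega(\eps)=(a_0-\eps,a_0+\eps)$. Theorem~A of~\cite{BMR} states that for
an MT parameter $a_0$ there is a function $b_0(\eps)<1$ such that
\begin{equation}\label{density}
\lim_{\eps\to0}\ \inf_{b_0(\eps)<b\le1}
\frac{|E_b\cap\omega(\eps)|}{|\omega(\eps)|}=1 .
\end{equation}

The proof in~\cite{BMR} follows the approach of Benedicks and
Carleson~\cite{BC1} to the theorem of Jakobson~\cite{Ja}. For families in
which the critical points persist, the hypothesis on the starting map was
relaxed by Tsujii~\cite{Ts}, and then by Gao and Shen~\cite{GS}. The latter
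treat transversal families of interval maps and assume that the reciprocals
of the derivatives along the critical orbits are summable. Our first result
identifies the exact hypothesis for~\eqref{density}. It requires no rate of
growth.

\begin{thma}
For every parameter $a_0$ the following are equivalent:
\begin{itemize}
\item[(i)] \eqref{density} holds for some function $b_0(\eps)<1$;
\item[(ii)] \eqref{density} holds with $b_0(\eps)=1-\eps$;
\item[(iii)] $(f_{a_0}^n)'(f_{a_0}(1/2))\to\infty$ as $n\to\infty$.
\end{itemize}
\end{thma}

Condition (iii) is the large derivatives condition of Bruin,
Rivera-Letelier, Shen and van Strien~\cite{BRSS}. At MT parameters we find
the exact order of the error in~\eqref{density}.

\begin{thmb}
Let $a_0$ be an MT parameter. There are $C,\eps_0>0$, $b_1<1$ and an
analytic function $a_*(b)$ with $a_*(1)=a_0$, such that for
$b_1\le b\le1$ and $0<\eps<\eps_0$ the interval
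$\omega=(a_*(b)-\eps,a_*(b)+\eps)$ satisfies
\begin{itemize}
\item[(a)] $|\omega\setminus E_b|\le C\eps^{3/2}$;
\item[(b)] $|\omega\setminus E_b|\ge C^{-1}\eps^{3/2}$, if
$\eps\ge C(1-b)$;
\item[(c)] $\omega\subset E_b$, if $\eps\le C^{-1}(1-b)$.
\end{itemize}
\end{thmb}

In particular $|\omega(\eps)\setminus E_b|=O((\eps+1-b)^{3/2})$, so any
$b_0$ with $1-b_0(\eps)=o(\eps^{2/3})$ can be used in~\eqref{density}. With
$b_0(\eps)=1-\eps$ the error is $O(\sqrt\eps)$, and no choice of $b_0$
gives a smaller order.

The third result is global. Together with Theorem~A it shows
that~\eqref{density} holds at every $a_0\notin T_1$ outside a set of
dimension less than $1$.

\begin{thmc}
{\rm(a)} The complement of $T_1\cup E_1$ has Hausdorff dimension less
than $1$.

{\rm(b)} There are $C,\alpha>0$ such that
$|E_b\mathbin{\triangle}E_1|\le C(1-b)^\alpha$ for all $b\in[0,1]$.
\end{thmc}

We do not determine the best $\alpha$, nor the value of the dimension. For
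the quadratic family, almost every map is hyperbolic or Collet--Eckmann by
the work of Lyubich~\cite{Ly} and of Avila and Moreira~\cite{AM}. For
critical circle homeomorphisms, the complement of the tongues has measure
zero (\'Swi\k{a}tek~\cite{Sw}) and dimension less than $1$ (Graczyk and
\'Swi\k{a}tek~\cite{GrS}).

Section~\ref{s:not} contains notation and classical facts. In
Sections~\ref{s:orbit} and~\ref{s:trans} we attach Koebe neighborhoods to
the critical orbit and follow them under perturbation. The parameter
exclusion is carried out in Section~\ref{s:ind}, and in
Section~\ref{s:exp} we show that the surviving maps are expanding when
$b<1$. Section~\ref{s:real} gives the real bounds needed for arbitrary
parameters. Theorems~A and~B are proved in Sections~\ref{s:A}
and~\ref{s:B}, and Theorem~C in Sections~\ref{s:C1} and~\ref{s:C2}.

\smallskip
We close with a comment on the method and its sources. The induction keeps
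track of one number $K_n$, which compares the closest return of the
critical orbit with the size of its Koebe neighborhood. Requiring $K_n$ to
be large is a finite-time form of the backward contraction of
Rivera-Letelier~\cite{RL}, and Lemma~\ref{l:LD} is an analogue of the
equivalence proved by Li and Shen~\cite{LS}. Deep returns are counted with
balls in the parameter space, in the spirit of~\cite{Ts,GS}. The exponent
$1/2$ arises because, up to a smaller error, a single very deep return is
the only way to fail.

For the necessity in Theorem~A and for Theorem~C, we show that a lack of
expansion at some scale produces a comparably large tongue nearby. The idea
of excluding bounded geometry by nearby windows appears in~\cite{Sw} and in
the work of Avila, Lyubich and Shen~\cite{ALS}. Counting such scales is the
mean porosity argument of Koskela and Rohde~\cite{KR}. Our real bounds are
a version of the classical shortest interval argument (see~\cite{dMvS,vSV}).
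We apply it to a neighborhood of the critical point whose two halves have
equally long shortest iterates, which takes care of the inflection point.

\section{Notation}\label{s:not}

The letters $c$ and $C$ denote positive constants, which are absolute
unless we say otherwise. We write $X\lesssim Y$ for $X\le CY$, and
$X\asymp Y$ for $X\lesssim Y\lesssim X$. Outer Lebesgue measure is
$|\cdot|$, the distance to $\Z$ is $\|\cdot\|$, and $\equiv$ is equality
modulo $1$. We put $B(x,r)=(x-r,x+r)$. For an interval $J$, we denote by
$\lambda J$ the concentric interval of length $\lambda|J|$. We say that $J$
is \emph{$\kappa$-well inside} $V$ if $(1+2\kappa)J\subset V$, and we omit
$\kappa$ if it is absolute.

We shift $x$ and $a$ by $1/2$, put $\eta=1-b$, and work with the lifts
\[
F_a(x)=2x+a-\frac1\pi\sin2\pi x,\qquad
F_{a,b}(x)=F_a(x)+\frac\eta\pi\sin2\pi x .
\]
These are increasing homeomorphisms of $\R$. The critical points of $F_a$
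are the integers. The symmetry $(x,a)\mapsto(-x,-a)$ allows us to exchange
left and right. From now on a \emph{tongue} is a component of the open set
$T_1$, and $\caln$ is the complement of $T_1\cup TN_1$. A \emph{trap} is a
compact interval which some $F_{a,b}^n-p$, $p\in\Z$, maps into its
interior. A trap contains a periodic point that attracts from both sides.

We use three classical facts (see~\cite{dMvS}).
\begin{itemize}
\item[(F1)] By a theorem of Ma\~n\'e~\cite{Ma}, if $b<1$ and all cycles of
$f_{a,b}$ have multiplier larger than $1$, then $a\in E_b$.
\item[(F2)] The limit $\varphi_a=\lim2^{-n}F_a^n$ is continuous in $(a,x)$
and nondecreasing in $x$. It satisfies $\varphi_a(x+1)=\varphi_a(x)+1$ and
$\varphi_a\circ F_a=2\varphi_a$. Since $f_a$ has no wandering intervals,
$\varphi_a$ is a homeomorphism for $a\in\caln$.
\item[(F3)] (Singer's argument.) Let $S$ denote the Schwarzian derivative.
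Let $P$ be a fixed point of $g=F_{a,b}^n-p$ with $g'(P)<1$, or with
$g'(P)=1$ and $Sg(P)<0$. Then $P$ attracts from at least one side. Let $U$
be its immediate basin or, in the neutral case, one side of it. Then
$g(U)=U$ and $g'\ge1$ at both ends of $U$. By the minimum principle, the
inequalities $g'>0$ and $Sg<0$ cannot hold throughout $U$.
\end{itemize}

\begin{lemma}\label{l:top}
{\rm(a)} The set $TN_b$ is countable.

{\rm(b)} A nonrepelling cycle of $f_a$ has the critical point in its
immediate basin, and so is unique. If $F_a$ has a trap, then $a\in T_1$.

{\rm(c)} The set $TN_1$ consists of the endpoints of the tongues, and lies
in the closure of $\caln$.
\end{lemma}

\begin{proof}
Since $\partial_aF^n_{a,b}\ge1$, the equation $F_{a,b}^n(x)=x+p$ defines
$a$ as a nonconstant analytic function of $x$. Neutral parameters are
critical values of these functions, which gives (a).

Part (b) follows from (F3), because $SF_a<0$. Indeed, $F_a$ is increasing,
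so the critical orbit approaches a cycle from one side only. Hence a
neutral cycle cannot attract from both sides.

By (b) the period is constant on a tongue, so its endpoints are in $TN_1$.
Conversely, let $a\in TN_1$, and let $0$ converge under $g_a=F_a^n-p$ to
the neutral point $P$, say $P>0$. There is no trap, so $g_a(x)\ge x$ for
all $x\ge0$. For $a'$ slightly smaller than $a$ the interval $[0,P]$ is a
trap, so $a$ is an endpoint of a tongue. For $a'>a$ we have
$g_{a'}^k(0)\to\infty$, and hence
$\varphi_{a'}(0)\ne p/(2^n-1)=\varphi_a(0)$. Thus $\varphi_{a'}(0)$ is
irrational for some $a'$ arbitrarily close to $a$. By (b) these $a'$ belong
to $\caln$.
\end{proof}

It follows that for $b<1$
\begin{equation}\label{e:null}
\text{the complement of $E_b\cup T_b$ has measure zero.}
\end{equation}
For $b=1$ this is contained in Theorem~C(a), whose proof does not use
Theorems~A and~B. So we will estimate the measure of $T_b$.

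Call a $C^3$ map $F:\R\to\R$ \emph{admissible} if $F(x+1)=F(x)+2$ and
\[
\|x\|^2\le F'(x)\le50\|x\|^2,\qquad SF(x)\le-\|x\|^{-2}\qquad
(x\notin\Z).
\]
Admissible maps are uniformly quasisymmetric, because the measure
$\|x\|^2dx$ is doubling. The map $F_a$ is admissible with room to spare:
$F_a'=4\sin^2\pi x$ and $SF_a\le-2\|x\|^{-2}$.

For $b<1$ we put a critical point back. Fix a smooth function $\chi$ that
equals $0$ on $[0,1/2]$ and $1$ on $[1,\infty)$. For a large constant $R$
and for $z=R\sqrt\eta<1/4$ let
\[
G_{a,b}(x)=F_a(x)+\frac\eta\pi\,\chi(\|x\|/z)\sin2\pi x,\qquad
G_{a,1}=F_a .
\]
The added term has $C^1$ norm $\lesssim\eta$, and its $k$-th derivative is
$O(R^{-2}\|x\|^{3-k})$ for $k=1,2,3$. We fix $R$ so large that $G_{a,b}$ is
admissible. Note that $G_{a,b}=F_{a,b}$ outside $Z=(-z,z)+\Z$. Whenever
$G_{a,b}$ appears, we assume $z<1/4$.

An open interval $V$ is \emph{free of order $k$} for an admissible map $F$
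if $F^{-i}(V)\cap\Z=\emptyset$ for $1\le i\le k$. We use the Koebe
principle in the following form.

\begin{lemma}\label{l:koebe}
Let $V$ be free of order $k$, and put $H_i=F^{-i}$, $H=H_k$. If $x\in V$
lies between $y\in V$ and an endpoint $w$ of $V$, then
\begin{equation}\label{e:onesided}
H'(y)\ge H'(x)\,|x-w|^2/|y-w|^2 .
\end{equation}
If $B(x,\sigma)\subset V$, then $H'\ge H'(x)/4$ on $B(x,\sigma)$, and
\[
\left|\frac{H''(x)}{H'(x)}\right|\le\frac2\sigma,\qquad
\sum_{i=1}^k\left(\frac{H_i'(x)}{\|H_i(x)\|}\right)^2
\lesssim\frac1{\sigma^2}.
\]
In particular, if $J$ is $\kappa$-well inside $V$, then $H$ has bounded
distortion on $J$ and $H(J)$ is $\kappa'$-well inside $H(V)$, with
constants depending only on $\kappa$.
\end{lemma}

\begin{proof}
We have $SH\ge\sum_i(H_i'/\|H_i\|)^2$, and the positive function
$u=(H')^{-1/2}$ satisfies $u''=-\frac12u\,SH$. So $u$ is concave, which
gives everything except the bound on the sum. On $B(x,\sigma/2)$ we have
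$u\asymp u(x)$ and $|u'|\lesssim u(x)/\sigma$. Hence the integral of $SH$
over this interval is $\lesssim1/\sigma$. On the same interval
$H_i'\asymp H_i'(x)$, and $\|H_i\|\lesssim\|H_i(x)\|$ because
$\|H_i(x)\|\ge\sigma H_i'(x)/4$. The bound follows.
\end{proof}

\section{The critical orbit}\label{s:orbit}

For an admissible map $F$ and $n\ge1$ put
\[
\xi_n=F^n(0),\quad d_n=\|\xi_n\|,\quad r_n=\min_{1\le j<n}d_j,\quad
D_n=(F^{n-1})'(\xi_1),
\]
with $r_1=1$. Thus $D_1=1$ and $D_{n+1}\asymp D_nd_n^2$. The remaining
quantities are defined only when $r_n>0$, and this is understood whenever
they appear. Put
\[
\Sigma_n=\sum_{j=1}^n\frac1{D_j},\qquad M_n=D_n\Sigma_n\ge1 .
\]
As in~\cite[Lemma~3.1]{BMR}, $M_n$ is the derivative of $\xi_n$ with
respect to $a$ in the family $F+a$. Let $\sigma_1=1$. For $n\ge2$ let
$\sigma_n$ be the largest $\sigma$ for which $B(\xi_n,\sigma)$ is free of
order $n-1$. Clearly $\sigma_n\le1$. Finally, put
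\[
\delta_n=\frac{\sigma_n}{D_n},\qquad\rho_n=\frac{\sigma_n}{M_n},\qquad
K_n=\frac{r_n^3}{\delta_n},\qquad q_n=\log_2\frac{\sigma_n}{d_n}.
\]
The numbers $\delta_n$ and $\rho_n$ are the scales of bounded distortion up
to time $n$, around the critical value and around the parameter. We call
$q_n$ the \emph{depth} of the time $n$.

\begin{lemma}\label{l:basic}
{\rm(a)} If $m<n$, then $\delta_n\le4\min(\sigma_m,d_m)/D_m$ and
$\rho_n\le4\min(\sigma_m,d_m)/M_m$.

{\rm(b)} $\delta_{n+1}\gtrsim\min(\sigma_n,d_n)/D_n$.

{\rm(c)} $\sum_{j<n}(D_j/d_j)^2\lesssim\delta_n^{-2}$.

{\rm(d)} If $n\ge2$, there are $k\in[1,n)$ and an interval $J$ joining
$\xi_{n-k}$ to an integer, such that
\[
\xi_k\equiv\xi_n\pm\sigma_n,\qquad\sigma_n=|F^k(J)|,\qquad
\sigma_n\gtrsim D_kd_{n-k}^3 .
\]

{\rm(e)} If $\sigma_j\ge\ell$ for all $j\le n$, then
$\Sigma_n\lesssim\ell^{-3}$. If $\inf_j\sigma_j>0$, then $D_n\to\infty$.
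\end{lemma}

\begin{proof}
The pullback of $B(\xi_n,\sigma_n)$ to $\xi_m$ contains
$B(\xi_m,\delta_nD_m/4)$. It contains no integer and is free of order
$m-1$. Since $\Sigma_n\ge\Sigma_m$, this gives (a). For (b), put
$s=\min(\sigma_n,d_n)$. Then $F(B(\xi_n,s))$ is free of order $n$ and
contains $B(\xi_{n+1},csd_n^2)$. Part (c) is the bound on the sum in
Lemma~\ref{l:koebe}.

For (d), some endpoint $w$ of $B(\xi_n,\sigma_n)$ satisfies
$F^{-k}(w)\in\Z$ with $1\le k<n$. Then $w\equiv\xi_k$. Let $J$ join
$\xi_{n-k}$ to $F^{-k}(w)$. The map $H=F^{-(k-1)}$ has derivative $1/D_k$
at $w$. By Lemma~\ref{l:koebe}, $H'\le4/D_k$ between $\xi_n$ and $w$.
Therefore $d_{n-k}^3\lesssim|F(J)|\le4\sigma_n/D_k$.

For (e), put $\Pi_n=\sum_{j<n}D_j^2$. Then $\Pi_2=1$, and by (c)
\begin{equation}\label{e:Pi}
\Pi_{n+1}-\Pi_n=D_n^2\ge c\sigma_n^2\Pi_n .
\end{equation}
Hence $D_j\gtrsim\ell(1+c\ell^2)^{j/2}$ as long as $\sigma_j\ge\ell$.
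\end{proof}

\begin{lemma}\label{l:LD}
There is a constant $A_0$ such that if $K_n\ge A_0$ for all large $n$, then
$\inf D_n>0$ and $\delta_n\to0$. Moreover, $K_n\to\infty$ if and only if
$D_n\to\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:basic}(d), $D_n\ge cK_n\min_{k<n}D_k$. So $\inf D_n>0$ if
$K_n\ge1/c$ eventually, and then $\delta_n\to0$ by Lemma~\ref{l:basic}(c).
The same inequality shows that $K_n\to\infty$ implies $D_n\to\infty$.

Conversely, let $D_n\to\infty$. If $\inf r_n>0$, use $K_n\ge r_n^3D_n$.
Otherwise $r_n=d_m$ with $m=m(n)\to\infty$, and
$K_n\ge D_md_m^2/4\asymp D_{m+1}$ by Lemma~\ref{l:basic}(a).
\end{proof}

The next lemma plays the role of the bound period estimates
of~\cite{BC1,BMR}.

\begin{lemma}\label{l:chain}
There is a constant $A_1$ with the following property. If $2\le n_0\le n$
and $r_n^3\ge A_1\delta_{n_0}$, then there are $k<n_0$ and $s\in\R$ with
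\[
\xi_k\equiv\xi_n+s,\qquad\tfrac12\sigma_n\le|s|\le\tfrac32\sigma_n,\qquad
\sigma_n\gtrsim D_kr_n^3 .
\]
In particular, if also $d_n\le r_{n_0}/2$, then $\sigma_n\ge r_{n_0}/3$.
\end{lemma}

\begin{proof}
Let $k_0=n$. Obtain $k_{i+1}$ from $k_i$ by Lemma~\ref{l:basic}(d), until
$k=k_l<n_0$. For $1\le i<l$ and large $A_1$,
\[
\sigma_{k_i}=\delta_{k_i}D_{k_i}\le4\delta_{n_0}\cdot
C\sigma_{k_{i-1}}/r_n^3\le\sigma_{k_{i-1}}/3 .
\]
Take $s=\pm\sigma_{k_0}\pm\dots\pm\sigma_{k_{l-1}}$, and note that
$\sigma_n\ge\sigma_{k_{l-1}}\gtrsim D_kr_n^3$.
\end{proof}

\section{Transversality}\label{s:trans}

We compare a perturbed orbit with the unperturbed one by pulling it back to
the critical value. No bound on $\Sigma_n$ is needed.

Let $F$ be admissible and put $h_j=F^{j-1}$. Let $W\ni\xi_1$ be an interval
such that $h_n(W)$ is $\kappa$-well inside a free interval of order $n-1$.
By Lemma~\ref{l:koebe}, for $j\le n$ we have on $W$
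\[
h_j'\asymp D_j,\qquad|h_j''/h_j'|\lesssim1/|W|,
\]
with constants depending on $\kappa$. Given $\tilde F=F+\psi$ and a point
$y_1$, define $y_j$ by $\tilde F^{j-1}(y_1)=h_j(y_j)$. Then
\[
h_j(y_j)=h_j(y_{j-1})+\psi(h_{j-1}(y_{j-1})).
\]
So, as long as the points $y_j$ stay in $W$,
\begin{equation}\label{e:step}
\begin{split}
|y_j-y_{j-1}|&\lesssim\sup|\psi|/D_j,\\
\frac{dy_j}{dy_{j-1}}&=\exp\Big(O\Big(\frac{|y_j-y_{j-1}|}{|W|}\Big)\Big)
\Big(1+O\Big(\frac{D_{j-1}}{D_j}\sup|\psi'|\Big)\Big).
\end{split}
\end{equation}

\begin{lemma}\label{l:stab}
There is $\theta\in(0,1)$ with the following property. Let $F$ and
$\tilde F=F+\psi$ be admissible, and let
$|\psi|,|\psi'|\le t\le\theta\rho_n$. Then
$|\tilde\xi_n-\xi_n|\lesssim tM_n$. Moreover, $D_j$ for $j\le n$, $d_j$ for
$j<n$, and $\sigma_n$ change by bounded factors. Hence so do
$M_n,r_n,\delta_n,\rho_n$ and $K_n$.
\end{lemma}

\begin{proof}
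Take $W=B(\xi_1,\delta_n/8)$, so that
$h_n(W)\subset B(\xi_n,\sigma_n/2)$. Let $y_1\in\frac12W$. By
\eqref{e:step} the total displacement is
$\lesssim t\Sigma_n\le\theta\delta_n$, so all $y_j$ stay in $W$ if $\theta$
is small. Lemma~\ref{l:basic}(a) gives $D_{j-1}\le2/\delta_n$, and
therefore
\[
\sum_j\Big|\log\frac{dy_j}{dy_{j-1}}\Big|\lesssim
\frac{t\Sigma_n}{\delta_n}\le\theta .
\]
Thus $(\tilde F^{j-1})'\asymp D_j$ on $\frac12W$ for $j\le n$. Since
$\tilde\xi_1\in\frac14W$, we get the bound on $\tilde\xi_n-\xi_n$, as well
as $\tilde D_j\asymp D_j$ and $\tilde\sigma_n\gtrsim\sigma_n$. The claim
about $d_j$ follows from $d_j^2\asymp D_{j+1}/D_j$. Now
$\tilde\rho_n\gtrsim\rho_n$. After decreasing $\theta$ we may exchange $F$
and $\tilde F$, which gives $\sigma_n\gtrsim\tilde\sigma_n$.
\end{proof}

\begin{lemma}\label{l:tongue}
Let $F=F_a$, $g=F^n-p$ with $p\in\Z$, and $d=g(0)>0$. Suppose that
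\[
D_nd^2\le A,\qquad0\le x<g(x)\le Ad,
\]
and that $[p,p+g(x)]$ is $A^{-1}$-well inside a free interval of order
$n-1$. Let $\tau$ be the tongue containing the parameter at which
$\xi_n=p$. Then $\tau$ has period $n$ and, with constants depending on $A$,
\[
|\tau|\gtrsim d/M_n,\qquad\dist(a,\tau)\lesssim(g(x)-x)/M_n .
\]
\end{lemma}

\begin{proof}
Let $h_n(W)=(1+A^{-1})[p,p+g(x)]$, so that $|W|\asymp d/D_n$. For $t\ge0$
put $g_t=F_{a-t}^n-p$. Given $w$, use the construction above with $\psi=-t$
and $y_1=F(w)-t$. Then $g_t(w)=h_n(y_n)-p$, and the points $y_j$ decrease.
If $F(w)$ and $y_n$ lie in $W$, then all $y_j$ do, and the total
displacement is at most $|W|$. By~\eqref{e:step} we then have
$(F_{a-t}^{j-1})'(y_1)\asymp D_j$ for $j\le n$, and hence
\begin{equation}\label{e:gt}
-\partial_tg_t(w)\asymp M_n,\qquad g_t'(w)\lesssim D_nw^2 .
\end{equation}
It follows that $g_{t_0}(0)=0$ for some $t_0\asymp d/M_n$, and
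$g_{t_1}(x)=x$ for some $t_1\asymp(g(x)-x)/M_n$. At $a-t_0$ we have
$D_n>0$, so the period of the critical point is exactly $n$.

Let $\lambda>0$ be a small constant, $|w|\le\lambda d$ and
$|t-t_0|\le\lambda^2d/M_n$. Then $F(w)\in W$, because $D_nd^2\le A$. By
continuity \eqref{e:gt} remains valid in this range and gives
$|g_t(w)|\lesssim\lambda^2d$. So $[-\lambda d,\lambda d]$ is a trap, which
proves the bound on $|\tau|$. Finally, either $t_0\le t_1$, or $[0,x]$ is a
trap for all $t\in(t_1,t_0)$. In both cases $\dist(a,\tau)\le t_1$.
\end{proof}

\section{Induction}\label{s:ind}

In this section $F$ is admissible, and all quantities refer to the family
$F+a$. We begin with the probability of deep returns.

\begin{lemma}\label{l:prob}
Let $\omega$ be an interval, $u_1,\dots,u_s\ge0$ and
$\Delta_1,\dots,\Delta_s>0$. The set of $a\in\omega$ for which there are
times $n_1<\dots<n_s$ with
\[
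\rho_{n_1}\le|\omega|,\qquad q_{n_i}\ge u_i,\qquad
\Delta_i\le\delta_{n_i}\le2\Delta_i
\]
has measure at most $C^s2^{-(u_1+\dots+u_s)}|\omega|$.
\end{lemma}

\begin{proof}
For each $n$, let $Y_n\subset3\omega$ be the union of the intervals
$\Omega=B(a,\theta\rho_n(a))$ over those $a$ for which $n$ can serve as
$n_1$. By Lemma~\ref{l:stab}, on $Y_n$ we have $\delta_n\asymp\Delta_1$ and
$d_n\lesssim\sigma_n$, so $D_n/d_n\gtrsim1/\Delta_1$. By
Lemma~\ref{l:basic}(c), a parameter belongs to a bounded number of the sets
$Y_n$. Thus $\sum_n|Y_n|\lesssim|\omega|$.

By the Vitali lemma, the centers for a given $n$ are covered by intervals
$\Omega$ of total length at most $5|Y_n|$. On each of them $\xi_n$ has
derivative $\asymp M_n$ and an image of length $\asymp\sigma_n\le1$. So the
part of $\Omega$ where $q_n\ge u_1$ is covered by a bounded number of
intervals $\omega'$ of length $C2^{-u_1}|\Omega|$. All the $\omega'$
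together have length $\lesssim2^{-u_1}|\omega|$. For a parameter in this
part and any time $n_2>n$, Lemma~\ref{l:basic}(a) gives
$\rho_{n_2}\le4\cdot2^{-u_1}\rho_n\le|\omega'|$, if $C$ is large. Now use
induction on $s$ in each $\omega'$.
\end{proof}

Here and below, a hypothesis $\rho_n\le|\omega|$ can be replaced by
$\rho_n\lesssim|\omega|$, by enlarging $\omega$.

\begin{lemma}\label{l:cover}
Suppose that each point $a$ of a set $X\subset\omega$ has a time $\nu(a)$
with $\rho_{\nu(a)}(a)\le|\omega|$. Then there are points $a_k\in X$ such
that the intervals $\omega_k=B(a_k,\theta\rho_{\nu(a_k)}(a_k))$ have total
length $\lesssim|\omega|$, and each $a\in X$ lies in some $\omega_k$ with
$\nu(a_k)\le\nu(a)$.
\end{lemma}

\begin{proof}
For $n=1,2,\dots$ in turn, cover the points with $\nu=n$ that are not yet
covered. By the Vitali lemma this can be done with the new intervals
$\frac15\omega_k$ disjoint. Suppose $n=\nu(a_k)<\nu(a_l)$. Then
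$|a_k-a_l|\ge|\omega_k|/2$. Also
$|\omega_l|\lesssim\rho_n(a_l)\lesssim|a_k-a_l|$, because if
$|a_k-a_l|<\theta\rho_n(a_l)$ then $\rho_n(a_l)\asymp|\omega_k|$ by
Lemma~\ref{l:stab}. So the intervals $c\,\omega_k\subset3\omega$ are
disjoint.
\end{proof}

For the rest of this section fix $A\ge\max(A_0,A_1)$; constants may depend
on it. The following lemma is the induction step.

\begin{lemma}\label{l:stage}
Let $K_{n_0}(a')\ge K$ and $\omega=B(a',\theta\rho_{n_0}(a'))$. For all
$a\in\omega$ outside a set of measure $\lesssim K^{-1/2}|\omega|$ there is
$n_1\ge n_0$ such that
\[
K_{n_1}\ge K^2,\qquad K_n\ge A\quad\text{for }n_0\le n\le n_1 .
\]
\end{lemma}

\begin{proof}
We may assume that $K$ is large; in particular $n_0\ge2$. By
Lemmas~\ref{l:stab} and~\ref{l:basic}(a), there is a number $\sigma$ such
that for all $a\in\omega$ and $n\ge n_0$
\[
r_{n_0}\ge\sigma,\qquad\delta_n\lesssim\sigma^3/K,\qquad
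\rho_n\lesssim|\omega| .
\]
Choose $r\asymp K^{-1/3}\sigma$ so that $r^3\ge A\delta_n$ for these $a$
and $n$. Then $r\le\sigma/2$. Call $n\ge n_0$ \emph{early} if
$\delta_j\ge K^{-4}\sigma^3$ for all $n_0\le j\le n$. Let $A'$ be a large
constant. We delete $a$ if
\begin{itemize}
\item[(E1)] $(d_n/\sigma_n)^2\le A'\delta_n/\sigma^3$ for some $n\ge n_0$,
or
\item[(E2)] some set of at most three early times has total depth at least
$0.6\log_2K$.
\end{itemize}
Apply Lemma~\ref{l:prob} with $s=1$ and sum over the dyadic numbers
$\Delta_1\lesssim\sigma^3/K$. This shows that (E1) removes measure
$\lesssim K^{-1/2}|\omega|$. In (E2) we may drop the times of negative
depth. There are $O(\log K)$ choices for each dyadic $\Delta_i$ and each
integer $u_i\le\log_2K$. So (E2) removes measure
$\lesssim K^{-0.6}(\log K)^6|\omega|$.

Fix a remaining parameter. By (E1), $d_n>0$ for all $n$. We claim that
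\begin{equation}\label{e:claim}
K_{n+1}\ge A\quad\text{and}\quad r_{n+1}\ge K^{-0.6}\sigma/6\qquad
\text{for every early }n .
\end{equation}
This suffices. Indeed, by Lemma~\ref{l:LD} not all times are early, and the
first $n_1\ge n_0$ that is not early has
$K_{n_1}\ge K^{2.2}/216\ge K^2$.

The claim is clear as long as $r_{n+1}\ge r$. So let $m$ be the first early
time with $d:=d_m<r$. Lemma~\ref{l:chain} gives $\sigma_m\ge\sigma/3$.
Hence $D_md^2\ge A'/27$ by (E1), and $d\ge K^{-0.6}\sigma/3$ by (E2). If
$A'$ is large, then
\[
\delta_n\le4d/D_m\le(d/2)^3/A\qquad\text{for all }n>m .
\]
So \eqref{e:claim} follows if no early $n>m$ has $d_n<d/2$.

Suppose that $n$ is the first such time. Apply Lemma~\ref{l:chain} with
$m+1$ in place of $n_0$, and get $k\le m$ and $s$. If $k<m$, then
$|s|\ge r_m-d/2\ge r_m/2$. If $k=m$, then $\sigma_n\ge cD_md^3\ge4d$, so
$|s|\ge2d$, whereas $\|s\|\le3d/2$; this forces $|s|>1/2$. In both cases
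$\sigma_n\ge r_m/3$, and therefore
\[
2^{q_m+q_n}\gtrsim\frac\sigma r\cdot\frac{r_m}r .
\]
If $r_m\ge\sigma/2$, this is $\gtrsim K^{2/3}$. Otherwise $r_m=d_j$ with
$n_0\le j<m$, and $\sigma_j\ge\sigma/3$ by Lemma~\ref{l:chain}, so
$2^{q_j+q_m+q_n}\gtrsim K^{2/3}$. Both cases were deleted in (E2).
\end{proof}

\begin{proposition}\label{p:ind}
Suppose that each $a\in X\subset\omega$ has a time $\nu=\nu(a)$ with
$K_\nu\ge K$ and $\rho_\nu\le|\omega|$. Then all $a\in X$ outside a set of
measure $\lesssim K^{-1/2}|\omega|$ satisfy $K_n\ge A$ for every
$n\ge\nu(a)$.
\end{proposition}

\begin{proof}
We may assume that $K$ is large. By Lemmas~\ref{l:cover} and~\ref{l:stab},
after replacing $K$ by $cK$, we may also assume that $X=\omega$ and that
$\nu$ is constant. For $i\ge0$ let $\nu_i(a)$ be the first $n\ge\nu$ with
$K_n\ge K^{2^i}$. Apply Lemma~\ref{l:cover} to the set where
$\nu_i<\infty$, with the times $\nu_i$, and then Lemma~\ref{l:stage} to
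each $\omega_k$. Outside a set of measure $\lesssim K^{-2^{i-1}}|\omega|$,
finiteness of $\nu_i$ implies that $\nu_{i+1}$ is finite and that
$K_n\ge A$ for $\nu_i\le n\le\nu_{i+1}$. Sum over $i$, and note that
$\nu_i\to\infty$.
\end{proof}

\section{The uniform expansion}\label{s:exp}

In this section $\xi_n,D_n,\dots$ refer to $G_{a,b}$, while the conclusions
concern the true map $F_{a,b}$.

\begin{lemma}\label{l:exp}
There is $\gamma>0$ with the following property. Let $b<1$,
$\sigma\le1/2$ and $z^3\le\delta\le\gamma\sigma z^2$. Suppose that, among
the times $k$ with $r_k>0$, the inequality
\begin{equation}\label{e:hyp}
\min(\sigma_k,\sigma)\le\delta D_k
\end{equation}
holds whenever $d_k<\sigma$, and also for all large $k$. Then $a\in E_b$.
\end{lemma}

\begin{proof}
Write $F=F_{a,b}$. Let $r^3=C_1\delta$ with a large constant $C_1$. Since
$\delta^{1/3}\le\gamma\sigma$, the ratio $r/\sigma$ is as small as we wish
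when $\gamma$ is small. Let $J^+=[z,r]$, $J^-=[-r,-z]$ and
$J^\pm_k=F^k(J^\pm)$. Choose $\ell\in(0,\sigma)$ so small that
$|J_k^\pm|<\ell$ forces $k$ to be large in the sense of the hypothesis.
Call an interval $V$ \emph{small} if $|V|<\ell$ or
$3V\subset B(0,\sigma)+\Z$.

\smallskip
\emph{Step 1. No $J_k^\pm$ with $k\ge1$ is small.} Let $J_k$ be a
counterexample with the least $k$, where $J$ is $J^+$ or $J^-$. Let $T$ be
the interior of $2J_k$, and put $T_j=F^{j-k}(T)$.

Suppose first that $T_j\cap Z=\emptyset$ for $1\le j<k$. Then these are
also the pullbacks under $G_{a,b}$, and $T$ is free of order $k-1$. The
pullback of $\frac32J_k$ to time $1$ contains the $cr^3$-neighborhood of
$J_1$. It contains $\xi_1$, because
$\dist(\xi_1,J_1)\lesssim z^3\le r^3/C_1$. So $\xi_k\in\frac32J_k$,
$\sigma_k\ge|J_k|/4$ and $D_k\asymp|J_k|/r^3$. This gives
$\min(\sigma_k,\sigma)\gtrsim C_1\delta D_k$. As $J_k$ is small, this
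contradicts~\eqref{e:hyp}.

Otherwise, let $j\in[1,k)$ be the largest index for which $T_j$ meets $Z$.
After an integer translation, $T_j$ meets $(-z,z)$. Since $J_j$ is not
small, it contains a point $x$ with $|x|\ge\sigma/3$, say $x>0$. Then
$T_j\supset[z,x]$. The map $H=F^{j+1-k}$ sends $J^+_{k-j}$ to an interval
of length $\asymp r^3$, and $F^{k-j}[r,x]$ to one of length
$\gtrsim\sigma^3$. Since $F^{k-j}(x)\in J_k$,
inequality~\eqref{e:onesided} shows that each value of $H'$ on $J^+_{k-j}$
is at least $1/16$ of each value on $F^{k-j}[r,x]$. So
$|J^+_{k-j}|\le C(r/\sigma)^3|T|\le|J_k|/2$. Thus $3J^+_{k-j}\subset3J_k$,
and $J^+_{k-j}$ is small. This contradicts the choice of $k$.

\smallskip
\emph{Step 2. Cycles that meet $I=[-r,r]$.} Let $x\in I$, let $k$ be its
first return time to $I+\Z$, and let $F^k(x)\in I+p$. By Step~1, no
pullback of $B(p,\sigma/3)$ contains an integer translate of $J^+$ or
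$J^-$. So the pullbacks to the times $1,\dots,k-1$ miss $Z$, and the
pullback to time $0$ does not contain $I$. By Lemma~\ref{l:koebe},
$(F^{k-1})'(F(x))\gtrsim\sigma/r^3$. Since $F'\ge2\eta\asymp z^2$, we get
$(F^k)'(x)\ge c/(C_1\gamma)\ge2$. So these cycles are repelling.

\smallskip
\emph{Step 3. Cycles that miss $I$.} Suppose that such a cycle is not
repelling. Since $SF<0$ outside $Z$, (F3) shows that its immediate basin
meets $Z$. Hence the basin contains $J^+$ or $J^-$, and the iterates of
that interval shrink to zero. This contradicts Step~1. Now apply (F1).
\end{proof}

The next proposition is the source of all our upper bounds.

\begin{proposition}\label{p:key}
Let $b\le1$. Suppose that each $a\in X\subset\omega$ has a time $\nu$ with
\[
K_\nu\ge K,\qquad\rho_\nu\le|\omega|,\qquad r_\nu\ge z/\gamma .
\]
Then $|X\cap T_b|\lesssim K^{-1/2}|\omega|$.
\end{proposition}

\begin{proof}
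We may assume $K>1$, so that $\nu\ge2$. By Proposition~\ref{p:ind} it is
enough to show that $a\notin T_b$ if $K_n\ge A$ for all $n\ge\nu$, where
$A$ is a large absolute constant. By Lemma~\ref{l:LD}, $\inf D_n>0$ and
$\delta_n\to0$. For $b=1$ we conclude by Lemma~\ref{l:top}(b).

For $b<1$ we apply Lemma~\ref{l:exp} with $\sigma=z/\gamma$ and
$\delta=z^3$. Inequality~\eqref{e:hyp} holds for large $k$. Let $m\ge\nu$
be the first time with $d_m<\sigma$, if there is one. For $k>m$ we have
$\delta_k\le d_m^3/A\le\sigma^3/A$. By Lemma~\ref{l:basic}(b),
\[
\frac{\min(\sigma_m,\sigma)}{D_m}\le\frac\sigma{d_m}\cdot
\frac{\min(\sigma_m,d_m)}{D_m}\lesssim\frac\sigma{d_m}\,\delta_{m+1}\le
\frac{\sigma^3}A .
\]
So \eqref{e:hyp} holds for all $k\ge m$ if $A\ge C\gamma^{-3}$.
\end{proof}

\section{The shortest iterate}\label{s:real}

In this section $F=F_a$ with $a\in\caln$, and $\varphi=\varphi_a$. The
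constants do not depend on $a$. By (F2), the lengths of the iterates of any
nondegenerate interval tend to infinity. Hence
$e\mapsto\min_{j\ge0}|F^j[0,e]|$ is an increasing homeomorphism of $(0,1)$,
and similarly on the left. For $0<\ell<1$ define $J^+=[0,e^+]$ and
$J^-=[-e^-,0]$ by
\[
\min_{j\ge0}|F^j(J^+)|=\min_{j\ge0}|F^j(J^-)|=\ell .
\]
Put $I(\ell)=J^-\cup J^+$. Let $m(\ell)\le\infty$ be the first $m\ge1$ with
$\xi_m\in I(\ell)+\Z$.

We have $\ell\le|F(J^\pm)|\lesssim(e^\pm)^3$. If $2\le n\le m(\ell)$, then
the interval in Lemma~\ref{l:basic}(d) contains an integer translate of
$J^+$ or $J^-$, so all its iterates have length at least $\ell$. Therefore
\begin{equation}\label{e:before}
r_n\gtrsim\ell^{1/3},\qquad\sigma_n\ge\ell,\qquad
\Sigma_n\lesssim\ell^{-3}\qquad\text{for }n\le m(\ell).
\end{equation}

Let $J$ be $J^+$ or $J^-$, and let $j_0$ be the first time at which
$J_j=F^j(J)$ has length $\ell$. Put $T_j=F^{j-j_0}(3J_{j_0})$. Call
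$j\in[0,j_0)$ a \emph{passage} if $T_j$ contains an integer. We say that
$\ell$ is \emph{regular} if for both choices of $J$ there are at most $60$
passages.

\begin{lemma}\label{l:reg}
Let $\ell<1/2$ be regular and $I=I(\ell)$.

{\rm(a)} We have $e^+\asymp e^-$ and $|I(2\ell)|\ge(1+c)|I|$.

{\rm(b)} Suppose that $|I|\le1/2$ and $m=m(\ell)<\infty$. Then
$\sigma_m\gtrsim|I|$. If moreover $D_md_m^2\le A$, then there is a tongue
$\tau$ of period $m$ with
$\dist(a,\tau)\lesssim d_m/M_m\lesssim|\tau|$, where the constants depend
on $A$.
\end{lemma}

\begin{proof}
The pullback from $T_{j_0}$ to $T_0$ is a composition of at most $60$
single steps $F^{-1}$ and at most $61$ pullbacks of free intervals. By
quasisymmetry and Lemma~\ref{l:koebe}, the pullback of $2J_{j_0}$ stays
well inside $T_j$, and each free block has bounded distortion on it. So
$F^{j_0}$ is uniformly quasisymmetric on $F^{-j_0}(2J_{j_0})$.
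Consequently $(1+c)J$ has an iterate of length at most $2\ell$, and every
interval of length at most $c|J|$ that meets $J$ has an iterate shorter
than $\ell$. Since $J^+$ meets $J^-$, this proves (a).

For (b), the case $m=1$ of the bound on $\sigma_m$ is trivial. For $m\ge2$,
as noted above, there is an interval of length $\sigma_m$ with endpoint
$\xi_m$ that has no iterate shorter than $\ell$. Hence
$\sigma_m\gtrsim|I|$. Let $\xi_m\in I+p$. The endpoints of the maximal free
interval of order $m-1$ around $\xi_m$ are congruent to points $\xi_k$ with
$k<m$. So this interval contains $I+p$ as well as $B(\xi_m,\sigma_m)$, and
the segment from $p$ to $\xi_m$ is well inside it. Apply
Lemma~\ref{l:tongue} with $x=0$.
\end{proof}

Irregular values occur only close to a tongue.

\begin{lemma}\label{l:irreg}
Suppose that $\ell$ is not regular. Then there are an integer $n$, a tongue
$\tau_n$ of period $n$ and a number $\ell_n$, the last two determined by
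$a$ and $n$, such that
\[
\ell\lesssim\ell_n,\qquad|\tau_n|\gtrsim\ell_n^2,\qquad
\dist(a,\tau_n)\lesssim(\ell/\ell_n)\,|\tau_n| .
\]
\end{lemma}

\begin{proof}
Let $J$ have more than $60$ passages, and put $e=|J|$.

\smallskip
\emph{Step 1. A periodic point near $J$.} Cut $3J_{j_0}$ into three
intervals of length $\ell$. No pullback of one of them can strictly contain
an integer translate of $J$. So if such a pullback contains an integer,
then its right endpoint (for $J=J^+$) or its left endpoint (for $J=J^-$)
lies in $J+\Z$. Hence some orbit visits $J+\Z$ at least $21$ times during
$[0,j_0)$.

Let $n\ge1$ be minimal such that $g=F^n-p$ satisfies
$g(J)\cap J\ne\emptyset$ for some $p\in\Z$. Then $20n\le j_0-1$. Let $P$ be
the fixed point of $g$. In the coordinate $y=\varphi(x)-\varphi(P)$ the map
$g$ is $y\mapsto2^ny$, and $J$ has length less than $2^{-j_0}$. As $J$
contains a pair $y,2^ny$, we have $|y|\le2^{1-j_0}$ on $J$. Thus
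\[
J\subset U_{20},\qquad\text{where }U_k=\{|y|\le2^{-kn}\}.
\]
In particular $p$ is determined by $a$ and $n$. By minimality, $n$ is the
exact period of $P$ modulo $1$. Let $O$ be the lift of its cycle to $\R$.
Distinct points of $O$ have $y$-distance greater than $2^{-n}$.

We have $P\notin J$, since otherwise $g(J)\supset J$ and
$|J_{j_0-n}|\le\ell$. By symmetry assume $P<0$. Then $d:=g(0)>0$, and in
the coordinate $y$ we have $J=[s,s']$ with $s>0$.

Suppose that $w\in J$, $F^i(w)\in J+\Z$ and $i\le j_0-n-2$. Then $F^i(P)$
is within $y$-distance $2^{-n}$ of $P+\Z$. So $n$ divides $i$, and
$g^{i/n}(w)\in J$. Take for $w$ the first of the $21$ visits. Visits are at
least $n$ apart, so at most two of them have $i>j_0-n-2$. Therefore
$s'\ge2^{18n}s$.

Write $j_0=in+j$ with $1\le j\le n$. Then $i\ge1$ and $2^{in}s'\le1$.
Define $x$ by $y(x)=\max(s',2^{in}s)\le2^{-18n}$. Then
\begin{equation}\label{e:fund}
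x\ge\max J,\qquad[x,g(x)]\subset g^i(J)\cap U_{17}.
\end{equation}

\smallskip
\emph{Step 2. $U_{10}$ is well inside $U_4$.} The integer translates of the
intervals $F^k(U_4)$, $0\le k<n$, are disjoint, and there is one around
each point of $O$. Let $U=F^k(U_4)$ be the shortest. Then $3U$ contains at
most three points of $O$, and so does each of its pullbacks. Pull $3U$ back
along the cycle for $k+6n$ steps. If a pullback contains an integer, then
the point of the cycle that we are following is one of the three points of
$O$ nearest to that integer on one side. This happens at most $6$ times in
each period, so at most $42$ times in all. As in Lemma~\ref{l:reg}, the
final pullback $U_{10}$ of $U$ is well inside the final pullback of $3U$.
Since $|U|<1$, the latter lies in $\{|y|\le2^{1-6n}\}\subset U_4$.

\smallskip
\emph{Step 3. The shape of $g$.} By the same disjointness, the interior of
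$U_4+p$ is free of order $n-1$. By Step~2, $(F^{k-1})'\asymp D_k$ on
$F(U_{11})$ for $1\le k\le n$, and
\begin{equation}\label{e:cubic}
|g(w)-d|\asymp D_n|w|^3\qquad(w\in U_{11}).
\end{equation}
Also $\sigma_n\gtrsim d$. If $D_nd^2$ were very small, Lemma~\ref{l:koebe}
would therefore show that $[0,2d]$ is a trap. So $D_nd^2\gtrsim1$.

Step~2 and $|U_4|<1$ give $g(x)\le1-c$. So by~\eqref{e:fund} and the
definition of $\ell$,
\begin{equation}\label{e:two}
D_j\,g(x)^2(g(x)-x)\lesssim\ell\lesssim e^3\min_{1\le k\le n}D_k .
\end{equation}
In particular, $g(x)\le2x$ or $g(x)\lesssim e$. We claim that
\begin{equation}\label{e:three}
e\lesssim d,\qquad g(x)\lesssim d,\qquad D_nd^2\lesssim1 .
\end{equation}
If $g(x)\lesssim x$, then \eqref{e:cubic} gives
$d\lesssim x\lesssim D_n^{-1/2}\lesssim d$, and the last two inequalities
of~\eqref{e:three} follow. This settles the case $J=J^+$, where $e\le x$.
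If $J=J^-$, then $g(-e)>-e$, so $D_ne^3\lesssim d+e$. Since
$D_nd^2\gtrsim1$, we get $e\lesssim d$. It remains to consider
$g(x)\lesssim e$. Then $d\le g(x)\lesssim e\lesssim d$, and so
$D_nd^3\lesssim d$. This proves~\eqref{e:three}.

\smallskip
\emph{Step 4. The tongue.} Put $\ell_n=d^3\min_{k\le n}D_k$. By
\eqref{e:two} and~\eqref{e:three}, $\ell\lesssim\ell_n$ and
$g(x)-x\lesssim d\,\ell/\ell_n$. Lemma~\ref{l:tongue} gives a tongue
$\tau_n$ at the required distance, with
\[
|\tau_n|\gtrsim d/M_n\asymp d^3/\Sigma_n\ge\ell_n/n .
\]
The intervals $F^k[0,d]$, $0\le k<n$, are disjoint modulo $1$ and have
lengths $\gtrsim\ell_n$. So $n\lesssim1/\ell_n$, and
$|\tau_n|\gtrsim\ell_n^2$.
\end{proof}

Cut each tongue $\tau$ at the points whose distance from an endpoint is
$2^{-k}|\tau|$, $k\ge1$. We call the resulting open intervals $Q$
\emph{Whitney intervals}. They are pairwise disjoint.

\begin{corollary}\label{c:irreg}
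The number of $i\in[1,N]$ for which $2^{-i}$ is not regular is at most the
number of Whitney intervals $Q$ with $a\in CQ$ and $|Q|\ge c4^{-N}$.
\end{corollary}

\begin{proof}
Group these $i$ according to the period $n$ in Lemma~\ref{l:irreg}. If
$\ell$ is the least $2^{-i}$ in a group, then the group has at most
$\log_2(C\ell_n/\ell)$ elements. For small $c$, there are at least that
many Whitney intervals with $|Q|\ge c(\ell/\ell_n)|\tau_n|$ in the half of
$\tau_n$ nearer to $a$. They satisfy $a\in CQ$ and $|Q|\gtrsim\ell^2$.
\end{proof}

\section{Proof of Theorem A}\label{s:A}

Clearly (ii) implies (i). Below, quantities without a tilde refer to
$F_{a_0}$.

\begin{proof}[Proof that {\rm(iii)} implies {\rm(ii)}]
We have $\rho_n\to0$, and $K_n\to\infty$ by Lemma~\ref{l:LD}. Let
$\eta\le\eps$ and $a\in\omega(\eps)$. Then $\tilde F=G_{a,b}$ is within
$C\eps$ of $F_{a_0}$ in the $C^1$ norm. Let $n$ be the largest time with
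$\theta\rho_n\ge C\eps$. Then $n\to\infty$ as $\eps\to0$, and
Lemma~\ref{l:stab} applies at time $n$. In particular
$\tilde K_n\asymp K_n$ and $\tilde r_n^3\gtrsim K_n\rho_n\gtrsim\eps$. Note
that $z^3\lesssim\eps^{3/2}$. For large $n$ we have
$\Sigma_{n+1}\le2\Sigma_n$, so by Lemma~\ref{l:basic}(b)
\[
\min(\sigma_n,d_n)/M_n\lesssim\rho_{n+1}\lesssim\eps .
\]

If $\sigma_n\le d_n$, then $\tilde\rho_n\lesssim\eps$.
Proposition~\ref{p:key} with $\nu=n$ gives
$|T_b\cap\omega(\eps)|\lesssim K_n^{-1/2}\eps$.

If $d_n<\sigma_n$, then $d_n\lesssim\eps M_n\lesssim1$. So
$\tilde d_n\lesssim\eps M_n$, and $\tilde\rho_{n+1}\lesssim\eps$ by
Lemma~\ref{l:basic}(a). Fix $\lambda\in(0,1)$. Since
$\partial_a\tilde\xi_n\asymp M_n$, all $a\in\omega(\eps)$ outside a set of
measure $\lesssim\lambda\eps$ satisfy
$\tilde d_n\ge\lambda\eps M_n\gtrsim\lambda d_n$. For these $a$ we have
$\tilde d_n^3\gtrsim\lambda^3\eps D_{n+1}$, so
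$\tilde r_{n+1}\ge z/\gamma$ when $\eps$ is small. By
Lemma~\ref{l:basic}(a),
\[
\tilde K_{n+1}\ge\tfrac14\min(\tilde K_n,\tilde D_n\tilde d_n^2)\gtrsim
K:=\min(K_n,\lambda^2D_{n+1}).
\]
Proposition~\ref{p:key} with $\nu=n+1$ gives
$|T_b\cap\omega(\eps)|\lesssim(\lambda+K^{-1/2})\eps$.

Both bounds are uniform in $b\in[1-\eps,1]$. Let $\eps\to0$ and then
$\lambda\to0$, and use~\eqref{e:null}.
\end{proof}

\begin{proof}[Proof that {\rm(i)} implies {\rm(iii)}]
Every point of $T_1$ lies in $T_b$ for all $b$ close to $1$. By Fatou's
lemma, (i) implies that $T_1$ has density zero at $a_0$; this is so even if
$b=1$ is omitted from~\eqref{density}. By Lemma~\ref{l:top}(c),
$a_0\in\caln$. Moreover,
\begin{equation}\label{e:finite}
\text{for each $\Lambda$, only finitely many tongues have }
\dist(a_0,\tau)\le\Lambda|\tau| .
\end{equation}
So only finitely many periods occur in Lemma~\ref{l:irreg}. Each tongue is
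at a positive distance from $a_0$, and hence all small $\ell$ are regular.

If $m(\ell)=\infty$ for some $\ell$, then $D_n\to\infty$ by
\eqref{e:before} and Lemma~\ref{l:basic}(e). Otherwise, for large $n$ let
$\ell$ be the least number with $m:=m(\ell)<n$. As $n\to\infty$ we have
$\ell\to0$ and $m\to\infty$. By Lemma~\ref{l:reg}(b) and~\eqref{e:finite},
$D_md_m^2\to\infty$. No $\xi_j$ with $1\le j<n$ lies in the interior of
$I(\ell)+\Z$, so $r_n\gtrsim|I(\ell)|\ge d_m$ by Lemma~\ref{l:reg}(a).
Lemma~\ref{l:basic}(a) now gives $K_n\gtrsim D_md_m^2\to\infty$, and we
conclude by Lemma~\ref{l:LD}.
\end{proof}

\section{Proof of Theorem B}\label{s:B}

In this section constants may depend on $a_0$, and $\eps$ and $\eta$ are
small. Let $F_{a_0}^l(0)$ be a repelling periodic point modulo $1$, and let
$P(a,b)$ be its continuation. Then $\partial_aP<0$, while
$\partial_aF_{a,b}^l(0)\ge1$. So the equation $F^l_{a,b}(0)=P(a,b)$ defines
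an analytic function $a=a_*(b)$.

At $a_*(b)$ the forward orbit of $0$ stays at distance $\gtrsim1$ from
$\Z$, so it is also its orbit under $G_{a,b}$. From now on the notation
refers to $G_{a,b}$. At $a_*(b)$ the numbers $D_n$ grow exponentially,
uniformly in $b$, and $D_{n+1}\asymp D_n$. By Lemma~\ref{l:basic}(d),
\begin{equation}\label{e:MT}
r_n\asymp\sigma_n\asymp\Sigma_n\asymp1,\qquad
\rho_n\asymp\delta_n\asymp1/D_n\asymp1/K_n .
\end{equation}

\smallskip
(a) Choose $n$ with $\eps\le\theta\rho_n\lesssim\eps$. By
Lemma~\ref{l:stab}, on $\omega$ we have $K_n\asymp1/\eps$,
$\rho_n\asymp\eps$ and $r_n\asymp1$. Proposition~\ref{p:key} gives
$|\omega\cap T_b|\lesssim\eps^{3/2}$, and we use~\eqref{e:null}.

\smallskip
(c) It is enough to treat $\eps=\lambda\eta$ with a small constant
$\lambda$. Take $n$ as in (a). On $\omega$ we have $d_k\ge\sigma$ for
$k<n$, where $\sigma\asymp1$, and $\delta_k\le\delta:=C\eps$ for $k\ge n$.
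If first $\lambda$ and then $\eta$ are small, then
$z^3\le\delta\le\gamma\sigma z^2$. By Lemma~\ref{l:exp},
$\omega\subset E_b$.

\smallskip
(b) Put $P_b=P(a_*(b),b)$. Choose $n$ so that at $a_*(b)$ we have
$\xi_n\equiv P_b$ and $\eps\lesssim\rho_n\le\eps/2$. As $a$ runs over
$B(a_*(b),\theta\rho_n)$, the point $\xi_n$ covers $B(P_b,c_1)$ modulo $1$,
for some constant $c_1$. By (F2) there are $w\in B(P_1,c_1/2)$ and $s$ with
$F_{a_0}^s(w)\in\Z$; we take the least such $s$. The point $w$ has a
continuation for $(a,b)$ near $(a_0,1)$. By the intermediate value theorem,
$\xi_n$ meets this continuation at some $a'\in B(a_*(b),\theta\rho_n)$.

Put $m=n+s$. At $a'$ we have $\xi_m=p\in\Z$, $r_m\asymp\Sigma_m\asymp1$,
$D_m\asymp1/\eps$, and $1\lesssim D_k\lesssim1/\eps$ for $k\le m$. By
Lemma~\ref{l:basic}(d), \eqref{e:MT} holds at $a'$ for the time $m$.

Let $\lambda$ be a small constant, and suppose that
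\[
\eta\le\lambda^2\eps,\qquad|a-a'|\le\lambda^2\eps^{3/2},\qquad
|x|\le\lambda\eps^{1/2}.
\]
By Lemma~\ref{l:stab} the estimates above persist at $a$, except that now
$|\xi_m-p|\lesssim\lambda^2\eps^{1/2}$. Moreover,
\[
|F_{a,b}(x)-\xi_1|\lesssim\eta|x|+|x|^3\le2\lambda^3\eps^{3/2},
\]
which is much smaller than $\delta_m$. By Lemma~\ref{l:koebe}, the orbit of
$F_{a,b}(x)$ under $G_{a,b}$ stays within $C\lambda^3\eps^{1/2}$ of
$\xi_1,\dots,\xi_m$. It therefore avoids $Z$ before time $m$, and is an
orbit of $F_{a,b}$. Thus $|F_{a,b}^m(x)-p|\lesssim\lambda^2\eps^{1/2}$, and
the interval $|x|\le\lambda\eps^{1/2}$ is a trap. So $\omega\setminus E_b$
contains an interval of length $2\lambda^2\eps^{3/2}$. \qed

\section{Part I of the proof of Theorem C --- the exceptional sets}
\label{s:C1}

Now $F=F_a$, and measures of parameter sets are taken in $\R/\Z$. We choose
in turn a small constant $\kappa\le1/16$, a large constant $L$, the
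constant $A=4\cdot64^LA_1$, and a large constant $\Lambda$. The integer $N$
is large in terms of all of them. Let $X_N$ be the set of $a\in\caln$ for
which at least one of the following inequalities fails:
\begin{gather}
\#\{\text{Whitney intervals }Q:\ a\in\Lambda Q,\ |Q|\ge2^{-22N}\}\le
\kappa N/L,\label{e:few1}\\
\sum_{n:\ q_n\ge L,\ \rho_n\ge2^{-20N}}\min(q_n,N)\le\kappa N .
\label{e:few2}
\end{gather}

\begin{lemma}\label{l:XN}
There is $\beta\in(0,1)$ such that for large $N$ the
$2^{-22N}$-neighborhood of $X_N$ has measure at most $2^{-\beta N}$.
\end{lemma}

\begin{proof}
Let $\Phi=\sum_Q\mathbf 1_{(\Lambda+2)Q}$. Within $2^{-22N}$ of a point
where \eqref{e:few1} fails we have $\Phi>\kappa N/L$. We use a standard
duality argument. Let $h\ge0$ be supported in $[0,1]$, and let $h^*$ be its
noncentered maximal function. The relevant $Q$ are disjoint and lie in a
bounded interval. For $p\ge2$ and $1/p+1/p'=1$, the maximal theorem gives
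\[
\int h\Phi\le(\Lambda+2)\sum_Q\int_Qh^*\le C(\Lambda)\,p\,\|h\|_{L^{p'}} .
\]
So $\|\Phi\|_{L^p[0,1]}\le C(\Lambda)p$. By Chebyshev's inequality, with
$p$ a small multiple of $N$, the set $\{\Phi>\kappa N/L\}$ has
exponentially small measure.

Suppose that \eqref{e:few2} fails at $a$, and that $|a'-a|\le2^{-22N}$. By
Lemma~\ref{l:stab}, at $a'$ each term of the sum has decreased by at most
an absolute constant, and the corresponding $\delta_n$ lies in
$[2^{-21N},4]$. By Lemma~\ref{l:basic}(a), these $\delta_n$ lie in distinct
dyadic ranges. So $a'$ belongs to one of the sets of Lemma~\ref{l:prob},
with a decreasing sequence $\Delta_i$ chosen from at most $22N$ dyadic
numbers, and with integers $u_i\ge L/2$ such that
$\sum u_i\ge\kappa N/2$. For large $L$ the total measure of these sets is
at most
\[
2^{-\kappa N/4}\Big(1+C\sum_{u\ge L/2}2^{-u/2}\Big)^{22N}\le
2^{-\kappa N/8}.\qedhere
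\]
\end{proof}

Let $n_N$ be the first time $n$ with $\rho_n<2^{-20N}$.

\begin{proposition}\label{p:global}
If $a\in\caln\setminus X_N$, then $n_N$ is finite and $n_N\le m(2^{-N})$.
Moreover,
\begin{equation}\label{e:good}
K_{n_N}\gtrsim2^{16N},\qquad\rho_{n_N}\gtrsim2^{-21N},\qquad
r_{n_N}\gtrsim2^{-N/3}.
\end{equation}
\end{proposition}

\begin{proof}
Put $I_i=I(2^{-i})$ and $m_i=m(2^{-i})$. If $m_N=\infty$, then $n_N$ is
finite by~\eqref{e:before} and Lemma~\ref{l:basic}(e). So for the first
statement we must exclude $m_N<n_N$. Suppose that this holds. Then
$\rho_n\ge2^{-20N}$ for all $n\le m_N$.

Call $i\in[2,N]$ \emph{usable} if $2^{-i}$ is regular and $|I_i|\le1/2$. By
Corollary~\ref{c:irreg}, \eqref{e:few1} and Lemma~\ref{l:reg}(a), at least
$N/2$ indices are usable. We divide them into groups. Let $i$ be the first
usable index that is not yet in a group, and put $m=m_i$. We define a time
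$m'\in[m,m_N]$ as follows.

\emph{Case 1: $d_m\le4^{-L}|I_i|$.} Put $m'=m$. By Lemma~\ref{l:reg}(b),
$\sigma_m\gtrsim|I_i|$. So for large $L$
\begin{equation}\label{e:deep}
q_{m'}\ge L,\qquad q_{m'}\ge\tfrac14\log_2(|I_i|/d_{m'}).
\end{equation}

\emph{Case 2: $d_m>4^{-L}|I_i|$ and $D_md_m^2\le A$.} Put $m'=m$.
Lemma~\ref{l:reg}(b) gives a tongue of period $m$ and of length at least
$c(A)d_m\rho_m\ge2^{-21N}$. If $\Lambda$ is large, its longest Whitney
interval is counted in~\eqref{e:few1}.

\emph{Case 3: $d_m>4^{-L}|I_i|$ and $D_md_m^2>A$.} Let $m'\in(m,m_N]$ be
the first time with $d_{m'}<4^{-L}d_m$. If there is none, then
$|I_N|\ge d_{m_N}\ge16^{-L}|I_i|$; so at most $CL$ usable indices remain,
and we stop. Otherwise, note that $r_{m+1}\gtrsim d_m$ by
Lemma~\ref{l:reg}(a). Hence $r_{m'}\ge4^{-L}d_m$, while
$\delta_{m+1}\le4d_m^3/A$. By the choice of $A$, Lemma~\ref{l:chain}
applies with $n_0=m+1$ and gives $\sigma_{m'}\gtrsim d_m$. So
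\eqref{e:deep} holds again.

The group of $i$ consists of the usable $i'\ge i$ with
$|I_{i'}|\ge d_{m'}$. By Lemma~\ref{l:reg}(a) it has at most
$1+C\log_2(|I_i|/d_{m'})$ elements. This is at most $CL$ in Case~2. In
Cases~1 and~3 the group has at most $C\min(q_{m'},N)$ elements. The first
index $i'$ of the next group has $|I_{i'}|<d_{m'}$, so $m_{i'}>m'$. Thus
different groups have different times $m'$. By~\eqref{e:few1}
and~\eqref{e:few2},
\[
N/2\le C\kappa N+CL(\kappa N/L+1),
\]
where $C$ is absolute. This is false for small $\kappa$ and large $N$.

Now let $n=n_N$. By~\eqref{e:before} we have $r_n\gtrsim2^{-N/3}$,
$\sigma_n\ge2^{-N}$ and $\delta_n=\rho_n\Sigma_n\lesssim2^{-17N}$. Also
$M_n=1+F'(\xi_{n-1})M_{n-1}\le5/\rho_{n-1}\le5\cdot2^{20N}$. This
gives~\eqref{e:good}.
\end{proof}

\section{Part II of the proof of Theorem C}\label{s:C2}

\begin{proof}[Proof of {\rm(a)}]
By Lemma~\ref{l:XN}, the set $X_N$ is covered by $O(2^{(22-\beta)N})$
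intervals of length $2^{-22N}$. So $\limsup X_N$ has Hausdorff dimension at
most $1-\beta/22$. The set $TN_1$ is countable. It remains to show that
$a\in E_1$ if $a\in\caln\setminus X_N$ for all large $N$.

Let $N$ be large and $n_{N-1}\le n<n_N$. Then $\rho_n\lesssim2^{-20N}$ and
$D_n=\sigma_n/(\rho_n\Sigma_n)$. By~\eqref{e:before} and
Proposition~\ref{p:global},
\begin{equation}\label{e:slow}
D_n\ge2^{15N},\qquad D_n\ge d_n^{-20}.
\end{equation}
It therefore suffices to find $\Gamma$ with $n_N\le\Gamma N$ for all
$N\ge1$. We use induction on $N$. By taking $\Gamma$ large we may assume
that $N$ is large. Fix a small $\sigma_*>0$, which depends on $a$ but not
on $N$ or $\Gamma$. We count the times $n<n_N$.

By Lemma~\ref{l:basic}(c) and~\eqref{e:good}, $\Pi_{n_N}\lesssim2^{42N}$.
So by~\eqref{e:Pi} at most $C\sigma_*^{-2}N$ of these times have
$\sigma_n\ge\sigma_*$.

Suppose that $\sigma_n<\sigma_*$. By Lemma~\ref{l:basic}(d), $n=t_1+k_1$
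with $D_{k_1}d_{t_1}^3\lesssim\sigma_*$. Since $\inf D_k>0$, the number
$d_{t_1}$ is small. Given $t_i$, we stop if
$\sigma_{t_i}\ge d_{t_i}^{1/2}$. Otherwise Lemma~\ref{l:basic}(d) gives
$t_i=t_{i+1}+k_{i+1}$ with
\[
d_{k_{i+1}}\le2d_{t_i}^{1/2},\qquad D_{k_{i+1}}d_{t_{i+1}}^3\le1 .
\]
The first inequality forces $k_{i+1}$ to be large, so \eqref{e:slow}
applies to it and gives $d_{t_{i+1}}\le d_{t_i}^2$. The process stops at
some $t=t_s$.

Put $x_i=\log_2(1/d_{t_i})$. These numbers are large, $x_{i+1}\ge2x_i$, and
$x_s\le N/3+C$ by~\eqref{e:good}. Also $q_t\ge x_s/2\ge L$. Since
$D_{k_i}\le2^{3x_i}$, \eqref{e:slow} and the induction hypothesis give
$k_i<n_{\lceil x_i\rceil}\le2\Gamma x_i$. Therefore
\[
0<n-t=\sum_ik_i\le4\Gamma x_s\le8\Gamma\min(q_t,N).
\]
By~\eqref{e:few2} there are at most $8\Gamma\kappa N\le\Gamma N/2$ such
times $n$. Altogether $n_N\le1+C\sigma_*^{-2}N+\Gamma N/2\le\Gamma N$, if
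$\Gamma$ is large.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
We first bound the total length of the tongues shorter than $2^{-22N}$. By
Lemma~\ref{l:top}(c), each point of such a tongue is within $2^{-22N}$ of
some $a'\in\caln$. If $a'\in X_N$, we use Lemma~\ref{l:XN}. Otherwise, by
\eqref{e:good} and Lemma~\ref{l:stab}, the point has a time $n$ with
$K_n\gtrsim2^{16N}$, and we use Proposition~\ref{p:key} with $|\omega|=1$.
So the total length is $\lesssim2^{-\beta N}+2^{-8N}$. Thus for small $w$
\begin{equation}\label{e:tail}
\sum_{|\tau|<w}|\tau|\lesssim w^{\beta/22}.
\end{equation}

We may assume that $\eta$ is small. By~\eqref{e:null}, which is now proved
for $b=1$ as well,
\[
|E_b\mathbin{\triangle}E_1|=|T_1\cap E_b|+|\caln\cap T_b| .
\]

Suppose that $[a-\eta,a+\eta]$ lies in a tongue. An attracting periodic
point increases with the parameter; let $P_-<P_+$ be its positions at
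$a-\eta$ and $a+\eta$. Since $F_{a-\eta}<F_{a,b}<F_{a+\eta}$, the interval
$[P_-,P_+]$ is a trap for $F_{a,b}$, and $a\notin E_b$. At most
$\eta^{-1/2}$ tongues have length at least $\eta^{1/2}$. So
by~\eqref{e:tail}
\[
|T_1\cap E_b|\le\sum_\tau\min(|\tau|,2\eta)\lesssim
\eta^{\beta/44}+\eta^{1/2}.
\]

Finally, choose $N$ with $\eta\asymp2^{-22N}$. For
$a\in\caln\setminus X_N$, Lemma~\ref{l:stab} carries the
estimates~\eqref{e:good} over to $G_{a,b}$, at the same time $n_N$. Since
$z\asymp2^{-11N}$, Proposition~\ref{p:key} applies and gives
\[
|\caln\cap T_b|\lesssim|X_N|+2^{-8N}\lesssim\eta^{\beta/22}.
\]
This proves (b) with $\alpha=\beta/44$.
\end{proof}

\end{document}
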